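\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dv}{\operatorname{div}}

\title{Sharpness of the Ladyzhenskaya--Solonnikov theorem\\ for steady flows in no-slip pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady Navier--Stokes flows with zero flux in an infinite straight pipe with no-slip walls. By a theorem of Ladyzhenskaya and Solonnikov, either the fluid is at rest or the Dirichlet integral over a piece of length $L$ grows at least like $L^{3}$. We prove that the second case occurs, with growth of exactly this order, in the circular pipe and in every convex pipe whose cross-section has a rotational symmetry of sufficiently high order, including regular polygons with many sides. Thus the growth condition in their theorem cannot be relaxed. For these pipes we also find the sharp order in the nonlinear Saint-Venant principle. In the circular pipe we obtain such flows for the Navier condition with every friction coefficient as well. The circular solution is found by shooting from Sullivan's vortex. We show that its Leray--Schauder index is non-zero, and this carries it over to other cross-sections without any knowledge of its non-axisymmetric spectrum.
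\end{abstract}

\section{Introduction}

Let $\Sigma\subset\R^{2}$ be a bounded Lipschitz domain, and write the points of the pipe $\Sigma\times\R$ as $(x,z)$. We consider the problem
\begin{equation}
\label{EQ: NS}
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad \dv u=0\ \text{ in }\Sigma\times\R,\qquad u=0\ \text{ on }\partial\Sigma\times\R .
\end{equation}
Solutions are understood in the usual weak sense, with
\begin{equation}
E_{u}(L):=\int_{\Sigma\times(-L,L)}|\nabla u|^{2}\,dx\,dz<\infty\quad\text{for all }L>0 .
\end{equation}
The \textit{flux} $\int_{\Sigma}u_{z}(x,z)\,dx$ of the axial component $u_{z}$ does not depend on $z$. O.~A.~Ladyzhenskaya and V.~A.~Solonnikov \cite{LS} (see also Chapter XIII of \cite{Galdi} and Appendix \ref{SEC: LS}) proved that a solution with zero flux vanishes identically under the following condition.

\begin{enumerate}
\item[\textbf{(LS)}] $\liminf\limits_{L\to\infty}L^{-3}E_{u}(L)=0$.
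\end{enumerate}

For the Stokes system their argument rules out every subexponential growth. The exponent $3$ appears when the convective term is estimated by its absolute value, so it could be a defect of the method. To our knowledge it has remained open whether \textbf{(LS)} can be weakened, or even omitted. Our first result shows that it cannot be replaced by $E_{u}(L)=O(L^{3})$.

We call a flow \textit{axially affine} if it has the form
\begin{equation}
\label{EQ: Ansatz}
u(x,z)=\big(U(x),\,zW(x)\big),\qquad p(x,z)=q(x)+\tfrac12\Lambda z^{2},
\end{equation}
where $U\in H^{1}_{0}(\Sigma;\R^{2})$, $W\in H^{1}_{0}(\Sigma)$ and $\Lambda\in\R$. An axially affine solution has zero flux, since $W=-\dv U$, and
\begin{equation}
\label{EQ: Energy}
E_{u}(L)=\tfrac23L^{3}\int_{\Sigma}|\nabla W|^{2}\,dx+2L\int_{\Sigma}\big(|\nabla U|^{2}+W^{2}\big)\,dx .
\end{equation}
Let $D$ be the open unit disk.

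\begin{theorem}
\label{TH: Disk}
For $\Sigma=D$, problem \eqref{EQ: NS} has an axially affine solution with $W\not\equiv0$. It is axisymmetric, has no swirl and is real-analytic up to the wall. In particular, it has zero flux, $|u|\le C(1+|z|)$, and $L^{-3}E_{u}(L)$ tends to a finite positive limit.
\end{theorem}

In this flow the fluid comes from both ends of the pipe along the axis and returns along the wall. The phenomenon is not tied to the circle, nor to the reduction to an ordinary differential equation. For an integer $m\ge3$ we introduce the following condition.

\begin{enumerate}
\item[\textbf{(S$_{m}$)}] $\Sigma$ is convex and invariant under the rotation by $2\pi/m$ about the origin.
\end{enumerate}

\begin{theorem}
\label{TH: Convex}
There is an absolute constant $m_{0}$ such that, if \textbf{(S$_{m}$)} holds with some $m\ge m_{0}$, then \eqref{EQ: NS} has an axially affine solution with $W\not\equiv0$. It has zero flux, and $L^{-3}E_{u}(L)$ tends to a finite positive limit.
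\end{theorem}

No smoothness of $\partial\Sigma$ is required, so all regular polygons with at least $m_{0}$ sides are covered. If $\partial\Sigma$ is smooth, then the solution is smooth up to the wall by elliptic regularity.

Theorem \ref{TH: Convex} also has a consequence for finite pipes. Estimates of Saint-Venant type \cite{HW,LS} say that a disturbance created at the ends of a pipe decays towards its middle. To measure this decay, let $\mathcal{E}(L)$ be the infimum of $E_{u}(L)$ over all zero-flux solutions in $\Sigma\times(-L,L)$ with $E_{u}(1)\ge1$. Here the no-slip condition is imposed on the lateral wall and nothing is prescribed at the ends. For the Stokes system the corresponding quantity grows at least exponentially in $L$.

\begin{corollary}
\label{COR: SaintVenant}
Under the assumptions of Theorem \ref{TH: Convex} there are constants $c,C>0$, depending on $\Sigma$, such that $cL^{3}\le\mathcal{E}(L)\le CL^{3}$ for all $L\ge3$.
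\end{corollary}

In the circular pipe we can also treat the Navier condition with friction coefficient $\alpha\geq 0$,
\begin{equation}
\label{EQ: Navier}
u\cdot n=0,\qquad \big[(\nabla u+\nabla u^{T})n+\alpha u\big]_{\mathrm{tan}}=0\quad\text{on }\partial D\times\R .
\end{equation}

\begin{theorem}
\label{TH: Navier}
For every $\alpha\ge0$ the steady Navier--Stokes system in $D\times\R$ with condition \eqref{EQ: Navier} has a solution of the form \eqref{EQ: Ansatz} with zero flux, where $U$ and $W$ are real-analytic on $\overline D$ and $W$ is not constant.
\end{theorem}

The closest rigorous result that we know is due to Z.~Li and L.~Zhu \cite{LiZhu}. By shooting, they constructed a swirl-free flow of linear growth in the circular pipe with total slip, which shows the sharpness of a Liouville theorem for that boundary condition. This is the case $\alpha=0$ of Theorem \ref{TH: Navier}. Their result does not cover walls with friction, no-slip walls or non-circular pipes. For axisymmetric flows in a no-slip slab, an analogue of \textbf{(LS)} is proved in \cite{BGWX}, where the existence of non-trivial growing solutions is left undecided.

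The ansatz \eqref{EQ: Ansatz} is classical; see \cite{GFD}. In the radial case it leads to the equation of S.~W.~Yuan and A.~B.~Finkelstein \cite{YF} for a pipe with a porous wall. The computations of R.~M.~Terrill and P.~W.~Thomas \cite{TT} show a second branch of solutions of that equation on both sides of zero suction (see also \cite{SW,BA}), and they foreshadow the profile in Theorem \ref{TH: Disk}. A swirling flow of linear growth in a pipe at rest was found numerically by S.~N.~Aristov \cite{Aristov}. So we do not claim the radial profile as a new object. What we add is a proof that it exists for an impermeable no-slip wall, the computation of its index, and the passage to pipes in which no ordinary differential equation is available. From the literature on porous pipes (see \cite{SW}) we borrow the device of differentiating the profile equation until one derivative has a fixed sign. Our shooting starts from the explicit vortex of R.~D.~Sullivan \cite{Sullivan}.

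\begin{remark}
We do not treat all cross-sections, and $m_{0}$ comes from a compactness argument, so we have no numerical value for it. See also Problem \ref{PROB: Open} below.
\end{remark}

In Section \ref{SEC: Profile} we study the profile equation and prove Theorems \ref{TH: Disk} and \ref{TH: Navier}. Section \ref{SEC: Index} is devoted to the index of the radial solution. Theorem \ref{TH: Convex} and Corollary \ref{COR: SaintVenant} are proved in Section \ref{SEC: Convex}. Appendix \ref{SEC: LS} recalls the inequality of Ladyzhenskaya and Solonnikov in the form that we need.

\section{The profile equation}
\label{SEC: Profile}

Substituting \eqref{EQ: Ansatz} into the Navier--Stokes system, we get the following system in $\Sigma$:
\begin{equation}
\label{EQ: Cross}
-\Delta U+(U\cdot\nabla)U+\nabla q=0,\qquad -\Delta W+U\cdot\nabla W+W^{2}+\Lambda=0,\qquad \dv U=-W .
\end{equation}
For $\Sigma=D$ we put $s=|x|^{2}$ and look for a solution in the form
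\begin{equation}
\label{EQ: Radial}
U=-\frac{f(s)}{s}\,x,\qquad W=2f'(s),\qquad f(0)=0 .
\end{equation}
Then $\dv U=-W$. Since $U$ is a gradient, the first equation in \eqref{EQ: Cross} holds with $q=-W-|U|^{2}/2$. Further, $\Delta W=8(sf'')'$ and $U\cdot\nabla W=-4ff''$, so the second equation becomes
\begin{equation}
\label{EQ: Profile}
2(sf'')'+ff''-f'^{2}=k,\qquad k=\Lambda/4 .
\end{equation}
The no-slip condition reads $f(1)=f'(1)=0$. If $f$ solves \eqref{EQ: Profile} and $\sigma>0$, then $f(\sigma s)$ solves it with $\sigma^{2}k$ in place of $k$. Hence it suffices to find a non-trivial solution with a double zero at some positive point.

Let $f_{b}$ be the solution of \eqref{EQ: Profile} with
\begin{equation}
f(0)=0,\qquad f'(0)=-4,\qquad f''(0)=b,\qquad\text{so that } k=2b-16 .
\end{equation}
To construct it, put $w=f''$ and write \eqref{EQ: Profile} as
\begin{equation}
\label{EQ: Volterra}
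w(s)=\frac1{2s}\int_{0}^{s}\big(k+f'^{2}-fw\big)\,dt ,
\end{equation}
where $f'$ and $f$ are obtained from $w$ by integration. On a ball of bounded holomorphic functions $w$ in $\{|s|<\delta\}$, the right-hand side equals $b+O(\delta)$ and has Lipschitz constant $O(\delta)$, locally uniformly in $b\in\mathbb{C}$. So it is a contraction for small $\delta$. For $s>0$ equation \eqref{EQ: Profile} is a regular equation of the third order. Thus $f_{b}(s)$ is real-analytic in $(s,b)$ wherever it is defined, and it can be continued in $s$ as long as $f$, $f'$ and $w$ stay bounded. A direct substitution shows that
\begin{equation}
\label{EQ: Sullivan}
f_{6}(s)=2s-6+6e^{-s},
\end{equation}
which is the meridional part of Sullivan's vortex \cite{Sullivan}.

Differentiating \eqref{EQ: Profile} once and twice, we obtain
\begin{align}
2sw''+(4+f)w'-f'w&=0,\label{EQ: W1}\\
2sw'''+(6+f)w''&=w^{2}.\label{EQ: W2}
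\end{align}
In particular, $w'(0)=-b$ and $w''(0)=b^{2}/6$. With $\rho(s)=\exp\int_{0}^{s}\frac{f(t)}{2t}\,dt$, equation \eqref{EQ: W2} takes the form $(s^{3}\rho w'')'=\frac12s^{2}\rho w^{2}$. Therefore, for $b>0$,
\begin{equation}
\label{EQ: Convexity}
w''>0\quad\text{on the whole interval of existence.}
\end{equation}

For $b>0$ let $[0,\tau(b))$ be the maximal interval on which $f_{b}$ exists and $w'<0$. By \eqref{EQ: Convexity} we have $-b\le w'<0$ there. So if $\tau=\tau(b)$ is finite, then the solution extends beyond $\tau$ and $w'(\tau)=0$. Note that $f'$ is strictly concave on $[0,\tau)$.

\begin{lemma}
\label{LEM: Turning}
Let $0<b<6$. Then $f_{b}'<b-4$ on $[0,\tau(b))$, and there is $s_{1}\in(0,\tau(b))$ such that $f_{b}''(s_{1})<0$ and $f_{b}'(s_{1})<0$.
\end{lemma}
\begin{proof}
Let $[0,s_{0})$ be the maximal interval on which the solution exists and $w>0$. On it we put
\[
\lambda=w'/w,\qquad N=w-2\lambda^{2}-f'\lambda .
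\]
Equation \eqref{EQ: W1} gives
\begin{equation}
\label{EQ: Riccati}
2s(\lambda'+\lambda^{2})+(4+f)\lambda-f'=0 .
\end{equation}
Differentiating \eqref{EQ: Riccati} and the definition of $N$, we find
\begin{equation}
\label{EQ: Pair}
2s\lambda''+(6+f+4s\lambda)\lambda'=N,\qquad N'=-(4\lambda+f')\lambda' .
\end{equation}
At $s=0$ we have $\lambda=-1$ and $6\lambda'=N=b-6<0$.

We claim that $\lambda'<0$ on $[0,s_{0})$. As long as this holds, we have
\begin{equation}
\label{EQ: Bounds}
\lambda\le-1,\qquad w\le be^{-s},\qquad f'\le-4+b(1-e^{-s})<b-4<2 .
\end{equation}
Hence $4\lambda+f'<0$, and $N$ decreases by \eqref{EQ: Pair}. At a first zero of $\lambda'$ we would have $\lambda''\ge0$, whereas \eqref{EQ: Pair} gives $2s\lambda''=N<0$ there. This proves the claim. So \eqref{EQ: Bounds} holds on $[0,s_{0})$, and $s_{0}\le\tau$.

Suppose that $s_{0}=\infty$. Put $\mu=-\lambda\ge1$ and $c=\min\{2,6-b\}$. Since $f\le(b-4)s$ and $f'<2$, it follows from \eqref{EQ: Riccati} that
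\[
2s\mu'=2s\mu^{2}-(4+f)\mu-f'\ge(cs-6)\mu^{2}.
\]
Then $\mu'\ge c\mu^{2}/4$ for $s\ge12/c$, and $\mu$ becomes infinite at a finite point, which is impossible.

Thus $s_{0}<\infty$, the solution extends beyond $s_{0}$, and $w(s_{0})=0$. As $w$ is a non-zero solution of the linear equation \eqref{EQ: W1}, this zero is simple. So $s_{0}<\tau$ and $w<0$ on $(s_{0},\tau)$. The maximum of $f'$ on $[0,\tau)$ is attained at $s_{0}$, and it is less than $b-4$ by \eqref{EQ: Bounds}.

It remains to find a point of $(s_{0},\tau)$ at which $f'<0$. If $\tau=\infty$, then $w$ is negative and decreasing on $(s_{0},\infty)$, so $f'\to-\infty$. If $\tau<\infty$, then \eqref{EQ: W1} and \eqref{EQ: Convexity} give $f'(\tau)w(\tau)=2\tau w''(\tau)>0$. Since $w(\tau)<0$, we get $f'(\tau)<0$.
\end{proof}

\begin{lemma}
\label{LEM: Height}
There are $\beta\in[4,6)$ and a real-analytic function $\sigma\colon(\beta,6)\to(0,\infty)$ with the following properties.
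\begin{enumerate}
\item[1)] We have $f_{b}'(\sigma(b))=0$ and $f_{b}''(\sigma(b))<0$. The function $f_{b}'$ has exactly one zero in $(0,\sigma(b))$, where it changes sign from negative to positive.
\item[2)] The function $h(b):=f_{b}(\sigma(b))$ is negative for $b$ near $\beta$ and positive for $b$ near $6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{B}$ be the set of $b\in(0,6)$ for which $f_{b}'$ takes a positive value on $[0,\tau(b))$. Take $s_{1}$ from Lemma \ref{LEM: Turning}. Then $f_{b}'<0$ on $[s_{1},\tau(b))$. The conditions that define $s_{1}$ are strict inequalities on a compact interval, so the same $s_{1}$ serves for all nearby values of $b$. Hence $\mathcal{B}$ is open.

For $b\in\mathcal{B}$ the strictly concave function $f_{b}'$ is negative at $0$ and at $s_{1}$, and positive somewhere in between. So it has exactly two zeros in $[0,\tau(b))$, and both are simple. Let $\sigma(b)$ be the larger one. It is real-analytic in $b$ by the implicit function theorem, and item 1) holds.

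By \eqref{EQ: Sullivan} we have $f_{6}'''<0$ on $[0,3]$, $f_{6}(3)>0$ and $f_{6}'(3)>0$. These inequalities persist for $b<6$ close to $6$. Such $b$ belong to $\mathcal{B}$, and the point $3$ lies between the two zeros of $f_{b}'$. Therefore $h(b)>f_{b}(3)>0$.

Let $(\beta,6)$ be the corresponding component of $\mathcal{B}$. By Lemma \ref{LEM: Turning}, $\beta\ge4$. Let $s_{1}$ correspond to $b=\beta$. Since $\beta\notin\mathcal{B}$, we have $f_{\beta}'\le0$ on $[0,s_{1}]$, and so $f_{\beta}<0$ on $(0,s_{1}]$. As $b\downarrow\beta$, the point $\sigma(b)$ stays in $[\delta,s_{1}]$ for some $\delta>0$, because $f_{b}'(0)=-4$. Hence $h(b)<0$ for $b$ near $\beta$.
\end{proof}

The zeros of the real-analytic function $h$ are isolated. Put $b_{*}=\sup\{b: h(b)<0\}\in(\beta,6)$. Then $h(b_{*})=0$ and
\begin{equation}
\label{EQ: SignChange}
(b-b_{*})\,h(b)>0\quad\text{for all }b\ne b_{*}\text{ close to }b_{*}.
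\end{equation}

\begin{proof}[Proof of Theorem \ref{TH: Disk}]
The function $f_{*}(s)=f_{b_{*}}(\sigma(b_{*})s)$ is real-analytic on $[0,1]$, solves \eqref{EQ: Profile} with some $k$, and satisfies
\begin{equation}
\label{EQ: Fstar}
f_{*}(0)=f_{*}(1)=f_{*}'(1)=0,\qquad f_{*}''(1)<0 .
\end{equation}
Formulas \eqref{EQ: Radial} and \eqref{EQ: Ansatz} give the required solution, and \eqref{EQ: Energy} gives its growth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH: Navier}]
For flows given by \eqref{EQ: Ansatz} and \eqref{EQ: Radial}, condition \eqref{EQ: Navier} means that $f(1)=0$ and $2f''(1)+\alpha f'(1)=0$. The flux equals $2\pi zf(1)=0$.

Let $b_{0}$ be the largest zero of $h$. For $b\in(b_{0},6)$ we have $h(b)>0$. By item 1) of Lemma \ref{LEM: Height}, the function $f_{b}$ then has a unique zero $\zeta(b)$ in $(0,\sigma(b))$, and $f_{b}'(\zeta(b))>0$. The only positive zero $\zeta(6)$ of $f_{6}$ is simple as well. Thus $\zeta(b)$, being the first positive zero of $f_{b}$, is continuous on $(b_{0},6]$. The function $f_{b}(\zeta(b)s)$ satisfies the boundary conditions with
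\[
\alpha=\alpha(b):=-\frac{2\zeta(b)f_{b}''(\zeta(b))}{f_{b}'(\zeta(b))}.
\]
We have $\alpha(6)<0$. Since $f_{b_{0}}<0$ on $(0,\sigma(b_{0}))$ and $\zeta(b)$ stays away from $0$, we have $\zeta(b)\to\sigma(b_{0})$ as $b\downarrow b_{0}$. In this limit $f_{b}'(\zeta(b))\to+0$, while $f_{b}''(\zeta(b))$ tends to a negative number. So $\alpha(b)\to+\infty$, and $\alpha(b)$ takes every non-negative value.
\end{proof}

\section{The index of the radial solution}
\label{SEC: Index}

We use the Leray--Schauder degree (see Chapter 2 of \cite{Deimling}). Besides its homotopy invariance and the solvability of equations with non-zero degree, we need two facts about a continuous compact map $T$.
\begin{enumerate}
\item[\textbf{(D1)}] If $T$ is continuously differentiable and $I-T'$ is injective at a fixed point, then this fixed point is isolated and has index $\pm1$.
\item[\textbf{(D2)}] If $T$ takes values in a closed subspace $\mathbb{Y}$ and has no fixed points on the boundary of a bounded open set $\mathcal{O}$, then $\deg(I-T,\mathcal{O},0)=\deg((I-T)|_{\mathbb{Y}},\mathcal{O}\cap\mathbb{Y},0)$.
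\end{enumerate}

All spaces $H^{1}_{0}$ carry the scalar product $\langle\varphi,\psi\rangle=\int\nabla\varphi\cdot\nabla\psi$. Let $\mathbb{V}$ be the space of radial functions in $H^{1}_{0}(D)$, and let $\mathbb{V}_{0}$ consist of those with zero integral. For $W\in\mathbb{V}$ put
\[
RW(x)=-\frac{x}{|x|^{2}}\int_{0}^{|x|}W(r)\,r\,dr .
\]
This is the gradient of the solution of $\Delta\chi=-W$, $\chi|_{\partial D}=0$. So $R$ is bounded from $\mathbb{V}$ to $H^{2}(D;\R^{2})$, $\dv RW=-W$, and $RW$ vanishes on $\partial D$ if $W\in\mathbb{V}_{0}$. Define $G\colon\mathbb{V}\to\mathbb{V}_{0}$ by
\begin{equation}
\langle G(W),\varphi\rangle=-\int_{D}\big(RW\cdot\nabla W+W^{2}\big)\varphi\,dx\quad\text{for all }\varphi\in\mathbb{V}_{0}.
\end{equation}
The map $G$ is quadratic, continuous and compact. The function $W_{*}(x)=2f_{*}'(|x|^{2})$ is a fixed point of $G$.

\begin{lemma}
\label{LEM: Index}
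The fixed point $W_{*}$ of $G$ is isolated and has index $\pm1$, both in $\mathbb{V}$ and in $\mathbb{V}_{0}$.
\end{lemma}
\begin{proof}
By \textbf{(D2)} it suffices to work in $\mathbb{V}$. The function $\varphi_{0}=2(1-|x|^{2})/\pi$ has integral $1$ and spans the orthogonal complement of $\mathbb{V}_{0}$. Write
\[
W-G(W)=F(W)+\Big(\int_{D}W\,dx\Big)\varphi_{0},\qquad F(W)\in\mathbb{V}_{0}.
\]
Then $F(W)=0$ if and only if $-\Delta W+RW\cdot\nabla W+W^{2}$ is constant.

\textit{Step 1: $F'(W_{*})$ is onto and has a one-dimensional kernel.} This operator is the orthogonal projector onto $\mathbb{V}_{0}$ plus a compact operator, so it is Fredholm of index $1$. It suffices to show that its kernel has dimension at most $1$. If $\psi$ is in the kernel, then
\[
-\Delta\psi+RW_{*}\cdot\nabla\psi+R\psi\cdot\nabla W_{*}+2W_{*}\psi=\text{const},
\]
and $\psi\in C^{2}(\overline D)$ by elliptic regularity. Write $\psi=2g'(|x|^{2})$ with $g(0)=0$. Then $g\in C^{2}[0,1]$, $g'(1)=0$, and for some constant $\kappa$
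\begin{equation}
\label{EQ: Linearized}
g''(s)=\frac1{2s}\int_{0}^{s}\big(\kappa+2f_{*}'g'-f_{*}g''-f_{*}''g\big)\,dt .
\end{equation}
If $\kappa=g'(0)=0$, then \eqref{EQ: Linearized} gives $\sup_{[0,\delta]}|g''|\le C\delta\sup_{[0,\delta]}|g''|$. So $g$ vanishes near $0$, and hence on $[0,1]$. Thus the solutions of \eqref{EQ: Linearized} with $g(0)=0$ and arbitrary $\kappa$ form a space of dimension at most $2$. By the scaling invariance of \eqref{EQ: Profile} this space contains $g=sf_{*}'(s)$, for which $g'(1)=f_{*}''(1)\ne0$ by \eqref{EQ: Fstar}. So the condition $g'(1)=0$ leaves at most one dimension.

\textit{Step 2: the zeros of $F$.} By Step 1 and the implicit function theorem, the zeros of $F$ near $W_{*}$ form a smooth curve. On the other hand, the functions
\[
W_{b}(x)=2\sigma(b)f_{b}'\big(\sigma(b)|x|^{2}\big)
\]
belong to $\mathbb{V}$ and satisfy
\begin{equation}
\label{EQ: Curve}
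F(W_{b})=0,\qquad W_{b_{*}}=W_{*},\qquad\int_{D}W_{b}\,dx=2\pi h(b).
\end{equation}
We have $W_{b}(0)=-8\sigma(b)$ and $\Delta W_{b}(0)=8b\sigma(b)^{2}$, so $b=8\Delta W_{b}(0)/W_{b}(0)^{2}$. Hence $\dot W:=\partial_{b}W_{b}|_{b=b_{*}}\ne0$. Therefore $b\mapsto W_{b}$ parametrizes all the zeros of $F$ near $W_{*}$, and $\dot W$ spans the kernel of $F'(W_{*})$.

\textit{Step 3: the index.} Put $\ell(W)=\langle W-W_{*},\dot W\rangle$. For $t\in[0,1]$ consider the maps
\[
W\mapsto F(W)+\Big((1-t)\int_{D}W\,dx+t\,\ell(W)\Big)\varphi_{0},
\]
which are compact perturbations of the identity. Their zeros near $W_{*}$ lie on the curve $W_{b}$. By \eqref{EQ: SignChange} and \eqref{EQ: Curve}, both $\int_{D}W_{b}\,dx$ and $\ell(W_{b})$ have the sign of $b-b_{*}$ for $b\neq b_{*}$ close to $b_{*}$. So there is a ball around $W_{*}$ in which $W_{*}$ is the only zero for every $t$. For $t=0$ the map is $I-G$. For $t=1$ its derivative at $W_{*}$ is injective, since $\langle\dot W,\dot W\rangle\ne0$. It remains to apply \textbf{(D1)}.
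\end{proof}

\section{Convex pipes with rotational symmetry}
\label{SEC: Convex}

Let $B_{r}$ be the open disk of radius $r$ centered at the origin. The change $u\mapsto\gamma u(\gamma x,\gamma z)$, $\gamma>0$, preserves the equations and the form \eqref{EQ: Ansatz}. So under \textbf{(S$_{m}$)} we may assume that $\sup_{\Sigma}|x|=1$. Then $\overline\Sigma$ contains a regular $m$-gon inscribed in the unit circle, and
\begin{equation}
\label{EQ: Sandwich}
B_{1/2}\subset B_{\cos(\pi/m)}\subset\Sigma\subset D .
\end{equation}

Let $\Sigma$ be any convex domain with $B_{1/2}\subset\Sigma\subset D$. We extend functions on $\Sigma$ by zero and work in the fixed space
\[
\HH=H^{1}_{0}(D;\R^{2})\times H^{1}_{0}(D).
\]
Denote by $P_{\Sigma}$ the orthogonal projector of $H^{1}_{0}(D)$ onto the functions in $H^{1}_{0}(\Sigma)$ with zero integral. Denote by $Q_{\Sigma}$ the orthogonal projector of $H^{1}_{0}(D;\R^{2})$ onto the solenoidal fields in $H^{1}_{0}(\Sigma;\R^{2})$.

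We need Bogovskii's integral operator $\mathcal{K}$ associated with the disk $B_{1/2}$ (see Lemma III.3.1 in \cite{Galdi} and its proof). It is given by the same formula for all domains that are star-shaped with respect to this disk. Thus $\mathcal{K}$ is bounded from the functions in $L^{2}(D)$ with zero integral to $H^{1}_{0}(D;\R^{2})$, it satisfies $\dv\mathcal{K}g=g$, and $\mathcal{K}g\in H^{1}_{0}(\Sigma;\R^{2})$ whenever $g$ vanishes outside $\Sigma$.

For $X=(U,W)\in\HH$ let $\mathbf{a}(X)$ and $a(X)$ be the Riesz representatives in $H^{1}_{0}(D;\R^{2})$ and $H^{1}_{0}(D)$ of $-(U\cdot\nabla)U$ and $-U\cdot\nabla W-W^{2}$ respectively. Define $T_{\Sigma}(X)=(\widetilde U,\widetilde W)$ by
\begin{equation}
\label{EQ: T}
\widetilde W=P_{\Sigma}\,a(X),\qquad\widetilde U=-\mathcal{K}\widetilde W+Q_{\Sigma}\big(\mathbf{a}(X)+\mathcal{K}\widetilde W\big).
\end{equation}
In other words, $\widetilde U$ is the unique field in $H^{1}_{0}(\Sigma;\R^{2})$ with $\dv\widetilde U=-\widetilde W$ and $Q_{\Sigma}(\widetilde U-\mathbf{a}(X))=0$. This description does not involve $\mathcal{K}$, so $T_{\Sigma}$ commutes with every rotation that preserves $\Sigma$. The fixed points of $T_{\Sigma}$ are precisely the weak solutions of \eqref{EQ: Cross} with zero boundary values. Here $q$ and $\Lambda$ arise as the multipliers for the constraints on the test functions.

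\begin{lemma}
\label{LEM: Continuity}
Each map $T_{\Sigma}$ is continuous and compact. If $B_{r_{n}}\subset\Sigma_{n}\subset D$ with $r_{n}\to1$, and $X_{n}\to X$ weakly in $\HH$, then $T_{\Sigma_{n}}(X_{n})\to T_{D}(X)$ strongly.
\end{lemma}
\begin{proof}
If $X_{n}\to X$ weakly in $\HH$, then $X_{n}\to X$ strongly in $L^{4}$. So the quadratic terms converge weakly in $L^{4/3}(D)$, and this space is compactly embedded in $H^{-1}(D)$. Hence $\mathbf{a}(X_{n})\to\mathbf{a}(X)$ and $a(X_{n})\to a(X)$ strongly, which proves the first claim.

The range of $P_{\Sigma_{n}}$ is contained in the range of $P_{D}$. Functions in $C^{\infty}_{c}(D)$ with zero integral are dense in the latter, and each of them belongs to the former for large $n$. So $P_{\Sigma_{n}}\to P_{D}$ strongly. Using solenoidal fields in $C^{\infty}_{c}(D;\R^{2})$, we see in the same way that $Q_{\Sigma_{n}}\to Q_{D}$ strongly. The second claim now follows from \eqref{EQ: T}.
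\end{proof}

Let $\HH_{m}\subset\HH$ be the subspace of pairs invariant under the rotation by $2\pi/m$, and let $\HH_{\infty}$ be the subspace of pairs invariant under all rotations. The averaging over rotations is the orthogonal projector $A\colon\HH\to\HH_{\infty}$. Put $X_{*}=(RW_{*},W_{*})$.

\begin{lemma}
\label{LEM: IndexFull}
The point $X_{*}$ is an isolated fixed point of $T_{D}\colon\HH_{\infty}\to\HH_{\infty}$, and its index is $\pm1$.
\end{lemma}
\begin{proof}
For $t\in[0,1]$ let $T^{t}$ be obtained from $T_{D}$ by replacing $\mathbf{a}$ with $t\mathbf{a}$ in \eqref{EQ: T}. Let $(U,W)\in\HH_{\infty}$ be a fixed point of $T^{t}$, and write $U=U_{r}e_{r}+U_{\theta}e_{\theta}$ in polar coordinates. From $\dv U=-W$ we get $U_{r}e_{r}=RW$. Since $W$ is radial, $U\cdot\nabla W=RW\cdot\nabla W$, and therefore $W=G(W)$.

Now test the equation for $U$ with rotation-invariant azimuthal fields, which are solenoidal. For $\Gamma=rU_{\theta}$ this gives
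\[
\Gamma''-\Gamma'/r=tU_{r}\Gamma',\qquad\Gamma(0)=\Gamma(1)=0 .
\]
Hence $\Gamma'=Cr\exp\big(t\int_{0}^{r}U_{r}\big)$, and the boundary conditions force $C=0$. So $U=RW$.

Conversely, if $W=G(W)$, then $(RW,W)$ is a fixed point of every $T^{t}$, because $\Delta RW$ and $(RW\cdot\nabla)RW$ are gradients. Thus the set of fixed points in $\HH_{\infty}$ does not depend on $t$. By Lemma \ref{LEM: Index} the point $X_{*}$ is isolated in this set, and so its index does not depend on $t$.

The map $T^{0}$ takes $\HH_{\infty}$ to the closed subspace $\{(RW,W):W\in\mathbb{V}_{0}\}$, and on this subspace it is conjugate to $G|_{\mathbb{V}_{0}}$. It remains to use \textbf{(D2)} and Lemma \ref{LEM: Index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH: Convex}]
Choose $0<\delta<\|W_{*}\|$ such that $X_{*}$ is the only fixed point of $T_{D}$ in $\HH_{\infty}$ with $\|X-X_{*}\|\le\delta$. Consider the bounded open subset of $\HH_{m}$ given by
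\[
\mathcal{O}_{m}=\{X\in\HH_{m}:\ \|AX-X_{*}\|<\delta,\ \|X-AX\|<1\}.
\]
We claim that there is $m_{0}$ with the following property. If $m\ge m_{0}$ and $\Sigma$ satisfies \textbf{(S$_{m}$)} and \eqref{EQ: Sandwich}, then the equation
\begin{equation}
\label{EQ: Homotopy}
X=t\,T_{\Sigma}(X)+(1-t)\,T_{D}(AX)
\end{equation}
has no solutions with $X\in\partial\mathcal{O}_{m}$ and $t\in[0,1]$. Note that the right-hand side of \eqref{EQ: Homotopy} maps $\HH_{m}$ to itself.

Suppose the contrary. Then there are $m_{n}\to\infty$, domains $\Sigma_{n}$, numbers $t_{n}$ and solutions $X_{n}\in\partial\mathcal{O}_{m_{n}}$. Passing to a subsequence, we may assume that $X_{n}\to X$ weakly. Every angle is a limit of multiples of $2\pi/m_{n}$, and rotations act on $\HH$ as a strongly continuous group of isometries. Hence $X\in\HH_{\infty}$, and $AX_{n}\to X$ weakly as well.

By \eqref{EQ: Sandwich} and Lemma \ref{LEM: Continuity}, both $T_{\Sigma_{n}}(X_{n})$ and $T_{D}(AX_{n})$ converge strongly to $T_{D}(X)$. So \eqref{EQ: Homotopy} shows that $X_{n}\to X$ strongly and $X=T_{D}(X)$. Since $\|X-X_{*}\|\le\delta$, we get $X=X_{*}$. But then $X_{n}$ lies in the open set $\mathcal{O}_{m_{n}}$ for large $n$. This contradiction proves the claim.

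The map $T_{D}\circ A$ takes values in $\HH_{\infty}$. By homotopy invariance, \textbf{(D2)} and Lemma \ref{LEM: IndexFull}, for $m\ge m_{0}$ we obtain
\[
\deg(I-T_{\Sigma},\mathcal{O}_{m},0)=\deg(I-T_{D}\circ A,\mathcal{O}_{m},0)=\pm1 .
\]
So $T_{\Sigma}$ has a fixed point $(U,W)\in\mathcal{O}_{m}$. Since $\delta<\|W_{*}\|$, we have $W\not\equiv0$. The flow \eqref{EQ: Ansatz} is the required solution, and \eqref{EQ: Energy} gives its growth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR: SaintVenant}]
The lower bound is Proposition \ref{PROP: LS} with $t_{0}=\varepsilon=1$. For the upper bound, take the solution $u$ from Theorem \ref{TH: Convex} and shift it along the axis. The shifted flow $v(x,z)=u(x,z+z_{0})$ satisfies
\[
E_{v}(1)\ge2z_{0}^{2}\int_{\Sigma}|\nabla W|^{2}\,dx\ge1
\]
for a sufficiently large fixed $z_{0}>0$. By \eqref{EQ: Energy}, $E_{v}(L)\le E_{u}(L+z_{0})\le CL^{3}$ for $L\ge3$.
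\end{proof}

\begin{remark}
The construction has no analogue in a plane channel, where $\Sigma=(-1,1)$. There $U=-f$ and $W=f'$, with $f'''+ff''-f'^{2}=\Lambda$ and $f=f'=0$ at $\pm1$. Differentiating once, we see that $f''''(\pm1)=0$. Differentiating again, we get $(e^{\int f}f'''')'=e^{\int f}f''^{2}$. Hence $f''\equiv0$ and $f\equiv0$.
\end{remark}

\begin{problem}
\label{PROB: Open}
Does a non-trivial solution with zero flux and $E_{u}(L)=O(L^{3})$ exist in every pipe? Does one exist in a plane channel?
\end{problem}

\appendix
\section{The inequality of Ladyzhenskaya and Solonnikov}
\label{SEC: LS}

The following statement is due to Ladyzhenskaya and Solonnikov \cite{LS}. We include the short proof. Letting $L\to\infty$ in it, one obtains their theorem on \textbf{(LS)}.

\begin{proposition}
\label{PROP: LS}
Let $\Sigma$ be a bounded Lipschitz domain, $t_{0}>0$, $\varepsilon>0$ and $L\ge t_{0}+1$. Let $u$ be a zero-flux solution in $\Sigma\times(-L,L)$ that vanishes on the lateral wall and satisfies $E_{u}(t_{0})\ge\varepsilon$. Then $E_{u}(L)\ge c\,(L-t_{0}-1)^{3}$, where $c>0$ depends only on $\Sigma$ and $\varepsilon$.
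\end{proposition}
\begin{proof}
For $1\le t\le L$ put
\[
\varphi_{t}(z)=\min\{1,(t-|z|)_{+}\},\qquad Y(t)=\int\varphi_{t}|\nabla u|^{2}\,dx\,dz .
\]
Then $E_{u}(t-1)\le Y(t)\le E_{u}(t)$, and $Y'(t)$ is the Dirichlet integral of $u$ over the two cells that form the set $\Sigma\times\{t-1<|z|<t\}$.

Since the flux is zero, the function $\dv(\varphi_{t}u)=\varphi_{t}'u_{z}$ has zero integral over each cell. By Bogovskii's theorem (Section III.3 of \cite{Galdi}) and the Poincar\'e inequality, there is a field $\Psi_{t}$ of class $H^{1}_{0}$ on each cell such that $\dv\Psi_{t}=\varphi_{t}'u_{z}$ and $\|\nabla\Psi_{t}\|_{L^{2}}^{2}\le CY'(t)$. Testing the equation with the solenoidal field $\varphi_{t}u-\Psi_{t}$, we get
\[
Y(t)=\int\Big(-\varphi_{t}'\,u\cdot\partial_{z}u+\tfrac12\varphi_{t}'\,u_{z}|u|^{2}+\nabla u:\nabla\Psi_{t}+(u\cdot\nabla)u\cdot\Psi_{t}\Big)\,dx\,dz .
\]
The integrand is supported in the two cells. So the Poincar\'e and Sobolev inequalities give
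\[
Y\le C\big(Y'+(Y')^{3/2}\big).
\]
For $t\ge t_{0}+1$ we have $Y(t)\ge\varepsilon$. Hence $Y'$ is bounded below there by a positive constant depending on $\Sigma$ and $\varepsilon$, and so $Y\le C_{\varepsilon}(Y')^{3/2}$. This means that $(Y^{1/3})'\ge c_{\varepsilon}>0$, and it remains to integrate over $[t_{0}+1,L]$.
\end{proof}

\end{document}
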